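\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title{Liouville type theorems for the stationary MHD and\\
Hall-MHD systems beyond the range of the energy method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(u,B)$ be a smooth solution of the stationary MHD or Hall-MHD system in $\R^3$
which has finite Dirichlet integral and vanishes at infinity. The energy method shows
that it is trivial if the vorticity and the current belong to $L^{9/5}$, or if the
velocity alone belongs to $L^3$. We show that neither exponent is the threshold:
$u=B=0$ whenever
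\[
\nabla\times u,\ \nabla\times B\in L^{37/20}(\R^3)\qquad\text{or}\qquad u\in L^{19/6}(\R^3).
\]
No smallness is required, and in the second case nothing further is assumed on the
magnetic field. For the Navier-Stokes equations the exponent $9/5$ was recently passed
by using the maximum principle for the head pressure, which is not available for MHD.
We replace it by an energy identity that is renormalized in two variables at once, the
head pressure and the electric potential.

\medskip
\noindent{\bf keywords:} stationary magnetohydrodynamics, Hall effect, Liouville type
theorem, head pressure, electric potential
\end{abstract}

\section{Introduction}

Steady flows of a viscous, resistive, incompressible conducting fluid in $\R^3$ obey
\[
(\mathrm{MHD})\quad\left\{\begin{aligned}
&-\Delta u+(u\cdot\nabla)u=-\nabla p+(B\cdot\nabla)B,\\
&-\Delta B+(u\cdot\nabla)B-(B\cdot\nabla)u=0,\\
&\qquad\nabla\cdot u=\nabla\cdot B=0.
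\end{aligned}\right.
\]
The unknowns are the velocity $u$, the magnetic field $B$ and the total pressure $p$.
We write $\omega=\nabla\times u$ for the vorticity and $J=\nabla\times B$ for the
current. A smooth solution is called a \emph{D-solution} if
\begin{equation}\label{D}
\int_{\R^3}(|\nabla u|^2+|\nabla B|^2)\,dx<+\infty,\qquad
\lim_{|x|\to\infty}(|u(x)|+|B(x)|)=0 .
\end{equation}
The Liouville problem asks whether every D-solution is zero. It is open even for $B=0$,
that is, for the Navier-Stokes equations \cite[Remark X.9.4]{gal}.

The usual approach is to bound the dissipation in a large ball by the energy flux
through the surrounding annulus, whose main part is
\begin{equation}\label{flux}
\frac1R\int_{R<|x|<2R}\big(|u|^2+|B|^2+|p|\big)|u|\,dx .
\end{equation}
By H\"older's inequality this tends to zero if
\begin{equation}\label{range}
u\in L^r,\quad B\in L^m,\qquad r\le\frac92,\quad \frac1r+\frac2m\ge\frac23 .
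\end{equation}
One end of this range is Galdi's condition $u,B\in L^{9/2}$ (see \cite{gal,cdl}), which
holds when $\omega,J\in L^{9/5}$. At the other end one uses only the bound $B\in L^6$
that follows from \eqref{D}, and one needs $u\in L^3$. For criteria with this scaling
see Chae and Weng \cite{cweng}, Tan \cite{tan}, and Chen, Li and Wang \cite{clw}, who
allow $u\in BMO^{-1}$. Mixed integrability and growth conditions are studied in
\cite{cl,cny,zh}. Following Seregin \cite{ser} and Schulz \cite{sch}, Chae and Wolf
\cite{cw} estimated \eqref{flux} through the mean oscillations of potentials of $u$ and
$B$; see also \cite{ckw}. For non-oscillating fields of size $|x|^{-a}$ the condition
in \cite{cw} means $a\ge5/6$, while \eqref{range} means $a>2/3$.

For the Navier-Stokes equations there is a second tool. The head pressure
$p+\frac12|u|^2$ satisfies a maximum principle, so it has a sign, and one can integrate
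over its level sets \cite{cha,cw16}. Starting from this, Wu \cite{wu} recently proved
triviality for $\omega\in L^{q,\infty}$ with $9/5\le q\le1.87$, and so passed the decay
rate $|\omega|\sim|x|^{-5/3}$ of Kozono, Terasawa and Wakasugi \cite{ktw}. As Liu and
Luo \cite{ll} point out, the Lorentz force destroys this structure. As far as we know,
no Liouville theorem for (MHD) has been obtained from $\omega,J\in L^q$ with a fixed
$q>9/5$, or from $u\in L^r$ alone with a fixed $r>3$. Our main result gives both.

\begin{thm}\label{thm1}
Let $(u,B,p)$ be a D-solution of {\rm(MHD)}. Suppose that one of the following holds:
\begin{enumerate}
\item[\rm(A)] $\omega,J\in L^q(\R^3)$ for some $1\le q\le\frac{37}{20}$;
\item[\rm(B)] $u\in L^r(\R^3)$ for some $1\le r\le\frac{19}{6}$.
\end{enumerate}
Then $u=B=0$.
\end{thm}

Both hypotheses allow the quantity \eqref{flux} to grow like a positive power of $R$.
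The theorem therefore rests on cancellation in the energy flux.

\begin{cor}\label{cor}
A D-solution of {\rm(MHD)} is zero if it satisfies one of the following:
\begin{enumerate}
\item[\rm(i)] $\omega,J\in L^{9/5,\infty}(\R^3)$, with norms of any size;
\item[\rm(ii)] $\displaystyle\int_{|x|>R}(|\omega|^2+|J|^2)\,dx=O(R^{-1/4})$ as $R\to+\infty$;
\item[\rm(iii)] $|\omega(x)|+|J(x)|=O(|x|^{-13/8})$ as $|x|\to+\infty$;
\item[\rm(iv)] $|u(x)|=O(|x|^{-19/20})$ as $|x|\to+\infty$.
\end{enumerate}
\end{cor}

Indeed, (i) implies (A) by interpolation with $L^2$. Under (ii), H\"older's inequality
gives $\int_{R<|x|<2R}(|\omega|^q+|J|^q)\,dx=O(R^{3-13q/8})$, which is summable over
dyadic $R$ for $q=\frac{37}{20}$. Finally, (iii) implies (ii), and (iv) implies (B).
The borderline exponents of the energy method in (ii), (iii) and (iv) are $1/3$, $5/3$
and $1$.

\medskip
If the Hall effect is included in Ohm's law, the system becomes
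\[
(\mathrm{HMHD})\quad\left\{\begin{aligned}
&-\Delta u+(u\cdot\nabla)u=-\nabla p+(B\cdot\nabla)B,\\
&-\Delta B+(u\cdot\nabla)B-(B\cdot\nabla)u=\nabla\times(J\times B),\\
&\qquad\nabla\cdot u=\nabla\cdot B=0.
\end{aligned}\right.
\]
D-solutions are again defined by \eqref{D}, and no additional hypothesis is needed.

\begin{thm}\label{thm2}
Let $(u,B,p)$ be a D-solution of {\rm(HMHD)} satisfying {\rm(A)} or {\rm(B)}. Then
$u=B=0$. In particular, Corollary~\ref{cor} holds for {\rm(HMHD)}.
\end{thm}

These theorems do not settle the Liouville problem, which corresponds to $q=2$ or $r=6$.
The exponents $37/20$ and $19/6$ come from the proof, and we do not expect them to be
optimal. For $B=0$ the ranges in \cite{wu} and \cite{gal} are larger.

The idea of the proof is as follows. The induction equation says that the electric field
has a potential, which we denote, up to sign, by $\phi$. With the head pressure
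$Q=p+\frac12(|u|^2-|B|^2)$, the inviscid energy flux can be written as $Qu+\phi J$. This
is the case $F=Q\phi$ of the vector field
\[
\partial_\phi F(Q,\phi)\,u+\partial_QF(Q,\phi)\,J .
\]
The work of the Lorentz force cancels in the divergence of this field for \emph{every}
function $F$. So we may truncate $Q$ and $\phi$ at two independent levels, which makes the
flux small, without knowing the sign of either function. The errors made by the two
truncations pull the ratio of the levels in opposite directions, and the proof consists
in showing that there is room between them.

Several ingredients are borrowed. The use of the levels of $Q$ comes from the
Navier-Stokes papers cited above, and renormalization goes back to DiPerna and Lions
\cite{dl}. It is classical that ideal steady flows are tangent to the level surfaces of
$\phi$, and that in magnetostatics $J$ is tangent to those of $Q$ (for the latter see
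\cite{kk}). In case (A) we use the commutator argument of Constantin, E and Titi
\cite{cet}, and our formula \eqref{ED} is close in spirit to the low frequency formula
of \cite{tan}.

\section{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}

Both theorems follow from one argument, which works for all coefficients $\nu,\eta>0$
and $\alpha\in\R$ in
\begin{align}
&-\nu\Delta u+(u\cdot\nabla)u=-\nabla p+(B\cdot\nabla)B,\label{mom}\\
&-\eta\Delta B+(u\cdot\nabla)B-(B\cdot\nabla)u=\alpha\nabla\times(J\times B),\label{ind}\\
&\qquad\nabla\cdot u=\nabla\cdot B=0.\label{div}
\end{align}
We fix a D-solution of \eqref{mom}--\eqref{div} and set
\[
z=(u,B),\qquad D=\int(\nu|\nabla u|^2+\eta|J|^2)\,dx .
\]
It suffices to prove $D=0$, since then $u$ and $B$ are harmonic and vanish at infinity.

Integrals and norms are taken over $\R^3$ unless indicated, and $\Ball(x,\rho)$ is the
ball with center $x$ and radius $\rho$. We sum over repeated indices and use the
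conventions $(\nabla v)_{ik}=\partial_kv_i$ and $(\nabla\cdot S)_i=\partial_kS_{ik}$.
Constants $c$ may depend on the solution and on $\nu,\eta,\alpha$, but not on the large
parameters $R$ and $L$ below. We fix an even function $\theta\in C^\infty(\R)$ with
$0\le\theta\le1$, $\theta=1$ on $[-1,1]$ and $\theta=0$ outside $(-2,2)$. Testing with
$\theta(|x|/M)$ and letting $M\to\infty$ shows that, for locally Lipschitz vector fields,
\begin{equation}\label{zero}
F\in L^{3/2}+L^1,\quad\nabla\cdot F\in L^1\qquad\Longrightarrow\qquad\int\nabla\cdot F\,dx=0 .
\end{equation}

By \eqref{D} we have $z\in L^6\cap L^\infty$. Let
$p_0=\mathcal R_i\mathcal R_k(u_iu_k-B_iB_k)$, where $\mathcal R_i$ are the Riesz
transforms. Then $\nabla(p-p_0)$ is harmonic, and by \eqref{mom} it is the sum of an
$L^2$ field and the divergence of an $L^2$ field. Hence it vanishes. We may thus assume
$p=p_0$, so that
\begin{equation}\label{press}
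p\in L^3,\qquad\nabla p\in L^{3/2}\cap L^2,\qquad|\Delta p|\le c|\nabla z|^2 .
\end{equation}

\subsection{The renormalized energy identity}

We shall apply the identity both to the solution and to its mollification, so we state
it in a general form. Let $v,b$ be smooth divergence free fields and $j=\nabla\times b$.
Let the functions $Q,\phi$, the matrix field $S$ and the vector field $K$ be smooth and
satisfy
\begin{equation}\label{struct}
\nabla Q=v\times(\nabla\times v)+j\times b+\nabla\cdot S,\qquad\nabla\phi=v\times b-K .
\end{equation}
We put
\[
E=S:\nabla v+j\cdot K .
\]
Since $v\cdot(j\times b)+j\cdot(v\times b)=0$, it follows from \eqref{struct} that
\begin{equation}\label{cancel}
v\cdot\nabla Q+j\cdot\nabla\phi-\nabla\cdot(S^Tv)=-E,\qquad v\cdot\nabla\phi=-v\cdot K .
\end{equation}

The solution itself has this form. By \eqref{ind} the field
\[
A=u\times B+\alpha J\times B-\eta J
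\]
is curl free, and \eqref{struct} holds with
\begin{equation}\label{exact}
\begin{gathered}
(v,b)=(u,B),\qquad Q=Q_0:=p+\tfrac12(|u|^2-|B|^2),\qquad\nabla\phi=A,\\
S=\nu\nabla u,\qquad K=\eta J-\alpha J\times B,\qquad E=E_0:=\nu|\nabla u|^2+\eta|J|^2 .
\end{gathered}
\end{equation}

For $s,t>0$ we define the truncations $g(y)=y\,\theta(y/s)$ and $f(y)=y\,\theta(y/t)$.
Then
\begin{equation}\label{trunc}
|g(y)|\le2\min(|y|,s),\qquad|g'(y)|\le c,\qquad|g''(y)|\le cs^{-1}\mathbf 1_{\{s\le|y|\le2s\}},
\end{equation}
and the same holds for $f$ with $t$ in place of $s$. From now on $g,g',g''$ are
evaluated at $Q$, and $f,f',f''$ at $\phi$. The truncated energy flux is
\[
Y=gf'\,v+g'f\,j-g'f'\,S^Tv .
\]

\begin{lem}\label{lem}
Assume \eqref{struct}. Suppose that $E\in L^1$ and that $Q,\phi\to0$ at infinity. Let
$\chi$ be a Lipschitz function which equals $1$ outside a compact set. Then
\begin{align}
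\int E\,dx&=\int\chi g'f'E\,dx+\int\chi gf''\,v\cdot K\,dx-\int\chi g''f\,j\cdot\nabla Q\,dx\notag\\
&\quad+\int\chi g''f'\,(S^Tv)\cdot\nabla Q\,dx+\int\chi g'f''\,(S^Tv)\cdot\nabla\phi\,dx
-\int Y\cdot\nabla\chi\,dx\notag\\
&=I+II+III+IV+V+VI.\label{main}
\end{align}
\end{lem}

\begin{proof}
As $v$ and $j$ are divergence free, the chain rule and \eqref{cancel} give
\[
\nabla\cdot Y=-g'f'E-gf''\,v\cdot K+g''f\,j\cdot\nabla Q-(S^Tv)\cdot(g''f'\nabla Q+g'f''\nabla\phi).
\]
The untruncated flux $Y_0=Qv+\phi j-S^Tv$ satisfies $\nabla\cdot Y_0=-E$. Outside a
compact set we have $|Q|<s$, $|\phi|<t$ and $\chi=1$, so $Y_0-\chi Y$ has compact
support. Integrating its divergence we obtain \eqref{main}.
\end{proof}

\subsection{The case (A)}

By interpolation with $L^2$ we may assume $q=\frac{37}{20}$. The Calder\'on-Zygmund and
Sobolev inequalities yield
\begin{equation}\label{intA}
\nabla z\in L^q,\qquad z\in L^m,\qquad p\in L^{m/2},\qquad m=\frac{3q}{3-q}=\frac{111}{23}.
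\end{equation}
For $R>1$ we set
\begin{equation}\label{parA}
\ell=R^{20/27},\qquad\mu=R^{-23/37},\qquad s=R^{-1.38},\qquad t=R^{-0.538}.
\end{equation}
Note that $\ell^{-1}\le\mu\le t$. We shall mollify at the scale $\ell$ and cut off at
the amplitude $\mu$.

\medskip
\emph{Step 1: Mollification.} Let $\varrho\in C_c^\infty(\Ball(0,1))$ be nonnegative
with integral one, and let $\varrho_\ell=\ell^{-3}\varrho(\cdot/\ell)$. We write
$\overline h=\varrho_\ell*h$ and $w=(v,b)=(\overline u,\overline B)$. Mollifying the
equations, we find that \eqref{struct} holds with
\begin{align*}
Q&=\overline p+\tfrac12(|v|^2-|b|^2),\qquad\nabla\phi=\overline A,\\
S&=\nu\nabla v-(\overline{u\otimes u}-v\otimes v)+(\overline{B\otimes B}-b\otimes b),\\
K&=\eta j-(\overline{u\times B}-v\times b)-\alpha\,\overline{J\times B}.
\end{align*}
By \eqref{intA}, both $w$ and $Q$ tend to zero at infinity, and
$\|w\|_m+\|Q\|_{m/2}\le c$. Since $A\in L^{m/2}+L^2$ and $2<m/2<3$, we have
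$\overline A\in L^{m/2}\cap L^\infty$. By Sobolev's inequality the additive constant in
$\phi$ can be chosen so that $\phi\in L^{3m/(6-m)}$. Being Lipschitz, $\phi$ then tends
to zero at infinity.

All error terms are controlled by the local mean
\[
e(x)=\bigg(\ell^{-3}\int\exp\big(-|x-y|/\ell\big)\,|\nabla z(y)|^q\,dy\bigg)^{1/q}.
\]
This function is bounded and tends to zero at infinity, and
\[
\|e\|_q\le c,\qquad|\nabla e|\le\ell^{-1}e,\qquad|\nabla w|+\ell|\nabla^2w|\le ce .
\]
For two components $z_i,z_k$ of $z$ we have
\[
\tau_{ik}(x):=\overline{z_iz_k}(x)-w_i(x)w_k(x)
=\int\varrho_\ell(x-y)\,(z_i(y)-w_i(x))(z_k(y)-w_k(x))\,dy .
\]
The gradient of $\tau_{ik}$ is given by the same integral with $\nabla\varrho_\ell$ in
place of $\varrho_\ell$, because $\int\varrho_\ell(x-y)(z(y)-w(x))\,dy=0$. The
Sobolev-Poincar\'e inequality on $\Ball(x,\ell)$ therefore gives
$|\tau_{ik}|+\ell|\nabla\tau_{ik}|\le c\ell^2e^2$. Since
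$J\times B=\nabla\cdot(B\otimes B)-\frac12\nabla|B|^2$, the difference
$\overline{J\times B}-j\times b$ is a combination of first derivatives of the
$\tau_{ik}$. Using also $|b|\le\|B\|_\infty$, we conclude that
\begin{equation}\label{SK}
|S|+\ell|\nabla S|+|K|\le c(e+\ell^2e^2)\qquad\text{in }\R^3 .
\end{equation}
In particular $S,K\in L^2$ and $E\in L^1$.

\medskip
\emph{Step 2: Mollification does not change the total dissipation.} We claim that
\begin{equation}\label{ED}
\int E\,dx=D .
\end{equation}
Since $j\cdot\nabla\phi=\nabla\cdot(b\times\nabla\phi)$, the first identity in
\eqref{cancel}, for the solution and for its mollification, gives $E-E_0=\nabla\cdot F$
with
\[
F=Q_0(u-v)+(Q_0-Q)v+(B-b)\times A+b\times(A-\overline A)-\nu(\nabla u)^Tu+S^Tv .
\]
Here $\ell$ is fixed. The gradients of $z$, $p$ and $u\times B$ belong to $L^2$, and so
does $A-u\times B$. Hence $z-w\in L^2\cap L^\infty$, $Q_0-Q\in L^2$ and
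$A-\overline A\in L^2$. Moreover $z,w\in L^6$, $Q_0\in L^3$ and $A\in L^3+L^2$. Thus
every term of $F$ lies in $L^{3/2}$, and \eqref{ED} follows from \eqref{zero}.

\medskip
\emph{Step 3: The cut off function.} We apply Lemma~\ref{lem} with
\[
\chi=\theta(|w|/\mu)\,\theta(\ell^2e).
\]
This function equals $1$ outside a compact set, and it is supported in
$G=\{|w|\le2\mu,\ \ell^2e\le2\}$. From \eqref{SK}, \eqref{struct} and $\ell^{-1}\le\mu$
we get
\begin{equation}\label{onG}
|S|+|K|+|j|\le ce,\qquad|\nabla Q|\le c\mu e\qquad\text{on }G .
\end{equation}
Furthermore,
\begin{equation}\label{small}
\int_Ge^2\,dx\le c\,\ell^{-2(2-q)}\int e^q\,dx\le cR^{-2/9}.
\end{equation}
By Chebyshev's inequality, $|\{|w|\ge\mu\}|\le c\mu^{-m}=cR^3$ and
$|\{\ell^2e\ge1\}|\le c\ell^{2q}$. Hence
\begin{equation}\label{perim}
\int|\nabla\chi|\,dx\le\frac c\mu\int_{\{|w|\ge\mu\}}e\,dx+\frac c\ell\,|\{\ell^2e\ge1\}|
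\le c\mu^{-1}R^{3-3/q}+c\ell^{2q-1}\le cR^2 .
\end{equation}

\medskip
\emph{Step 4: Estimates of $I,\dots,VI$.} By \eqref{trunc}, \eqref{onG} and
\eqref{small} we have $|I|\le cR^{-2/9}$. In the same way, since $\mu\le t$,
\[
|III|+|IV|\le c\,\frac{t\mu+\mu^2}{s}\int_Ge^2\,dx\le cR^{1.38-0.538-\frac{23}{37}-\frac29}\le cR^{-0.001}.
\]
For $II$ we use $|g|\le2s^{9/23}|Q|^{14/23}$. Since
$\frac{14}{23}\cdot\frac2m+\frac1m+\frac1q=\frac{28+23+60}{111}=1$, H\"older's
inequality gives
\[
|II|\le c\,\frac{s^{9/23}}{t}\,\|Q\|_{m/2}^{14/23}\|w\|_m\|e\|_q\le cR^{-0.54+0.538}=cR^{-0.002}.
\]
On $G$ we have $|Y|\le c(s\mu+te+\mu e)\le c(s\mu+t\ell^{-2})$. Thus, by \eqref{perim},
\[
|VI|\le cR^{2-1.38-\frac{23}{37}}+cR^{2-0.538-\frac{40}{27}}\le cR^{-0.001}.
\]

To estimate $V$ we show that $\nabla\phi$ is small on average where $\phi$ is small. Let
$a=\frac{28}{23}$ and $h(y)=\int_0^y\theta(\xi/2t)\,d\xi$. Then $0\le h'\le1$, $h'=1$ on
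$[-2t,2t]$, and $|h|\le4t$. The integral
\[
N=\int\chi|w|^ah'(\phi)|\nabla\phi|^2\,dx
\]
is finite, because $|\nabla\phi|\le|w|^2+|K|$ and $4+a\ge m$. We replace one factor
$\nabla\phi$ by $v\times b-K$ and integrate by parts:
\[
N=-\int h(\phi)\,\nabla\cdot\big(\chi|w|^a\,v\times b\big)\,dx-\int\chi|w|^ah'(\phi)\,\nabla\phi\cdot K\,dx .
\]
This is justified by \eqref{zero}, since $\frac32(2+a)=m$ and, as
$\frac{1+a}m+\frac1q=1$, also $\int|w|^{1+a}e\,dx\le c$. Young's inequality,
\eqref{onG}, \eqref{small} and \eqref{perim} now give
\[
N\le ct\Big(\int|w|^{1+a}e\,dx+\mu^{2+a}R^2\Big)+c\mu^aR^{-2/9}\le ct,
\]
where we used $\mu^{2+a}=R^{-2}$ and $\mu^a\le t$. By the Cauchy-Schwarz inequality,
\[
|V|\le\frac ct\int_{\{|\phi|\le2t\}}\chi|w|\,e\,|\nabla\phi|\,dx
\le\frac ct\,N^{\frac12}\big(\mu^{2-a}R^{-\frac29}\big)^{\frac12}
\le cR^{\frac12(0.538-\frac{18}{37}-\frac29)}\le cR^{-0.08}.
\]
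Together with \eqref{main} and \eqref{ED}, these six bounds give $D\le cR^{-0.001}$ for
all $R>1$. Hence $D=0$ in the case (A).

\subsection{The case (B)}

Since $u$ is bounded, we may assume $r=\frac{19}6$. Here we do not mollify. We first
estimate second derivatives away from the places where $u$ is large. The magnetic field
may still be large there, compared with $u$, and the estimate has to exploit the
antisymmetry of the coupling terms.

\medskip
\emph{Step 1: The cut off functions.} Let $0<\varepsilon<1$ be a small number, to be
fixed in Step 2. We write $c_0$ for constants that do not depend on $\varepsilon$. Let
$L>1$ be so large that $|B|\le\varepsilon$ for $|x|\ge L$, and set
\[
Z=\{0\}\cup\big\{x:\ \|u\|_{L^3(\Ball(x,L))}>\varepsilon\big\},\qquad d=\operatorname{dist}(\cdot,Z),
\]
\[
T=\{d\le3L\},\qquad\Omega=\{d\ge2L\},\qquad\delta=L^{-17/18}.
\]
If $x\in Z\setminus\{0\}$, then H\"older's inequality gives
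$\varepsilon^rL^{3-r}\le c_0\int_{\Ball(x,L)}|u|^r\,dy$. So a family of points of $Z$
with mutual distances at least $2L$ has at most $cL^{r-3}$ elements. Taking a maximal
such family, we see that $T$ is bounded and
\begin{equation}\label{T}
|T|\le cL^r,\qquad L^{-1}\|u\|_{L^3(T)}\le cL^{\frac r3-2}=c\delta .
\end{equation}
By mollifying indicator functions we find smooth $\zeta,\chi$ with values in $[0,1]$
such that
\[
\zeta=0\ \text{on }\{d\le L\},\quad\zeta=1\ \text{on }\Omega,\qquad
\chi=0\ \text{outside }\Omega,\quad\chi=1\ \text{outside }T,
\]
and $|\nabla^k\zeta|+|\nabla^k\chi|\le c_0L^{-k}\mathbf 1_T$ for $k=1,2$.

\medskip
\emph{Step 2: Second derivatives.} We claim that $\nabla^2z\in L^2$ and
\begin{equation}\label{X}
X:=\|\zeta^2\nabla^2z\|_2+L^{-1}\le c\delta .
\end{equation}
Let $H=\alpha\nabla\times(J\times B)$, so that
$|H|\le c_0(|\nabla B|^2+|B||\nabla^2B|)$. Put $\psi=\zeta\,\theta(|x|/M)$ with
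$M\ge L$. Integrating by parts twice, we get for every component $z_i$
\begin{equation}\label{lap}
\|\psi^2\nabla^2z_i\|_2\le c_0\|\psi^2\Delta z_i\|_2+c_0L^{-1}.
\end{equation}
Since $|B|\le\varepsilon$ on $\supp\psi$, we also have
\[
\int\psi^4|\nabla B|^4\,dx=-\int B\cdot\partial_k\big(\psi^4|\nabla B|^2\partial_kB\big)\,dx
\le c_0\varepsilon\,\big\|\psi^2|\nabla B|^2\big\|_2\big(\|\psi^2\nabla^2B\|_2+L^{-1}\big),
\]
and therefore
\begin{equation}\label{hall}
\|\psi^2H\|_2\le c_0\varepsilon\big(\|\psi^2\nabla^2B\|_2+L^{-1}\big).
\end{equation}
By \eqref{mom}, \eqref{ind} and \eqref{press}, both $\Delta u$ and $\eta\Delta B+H$
belong to $L^2$. If $\varepsilon$ is small, then \eqref{lap} and \eqref{hall} bound
$\|\psi^2\nabla^2z\|_2$ uniformly in $M$. As $1-\zeta$ has compact support, it follows
that $\nabla^2z\in L^2$. Letting $M\to\infty$, we obtain \eqref{lap} and \eqref{hall}
with $\zeta$ in place of $\psi$.

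Next, cover $\supp\zeta$ by balls of radius $L$ with bounded overlap and with centers in
$\supp\zeta$. These centers are not in $Z$, so the $L^3$ norm of $u$ on each ball is at
most $\varepsilon$. We apply H\"older's inequality and Sobolev's inequality for
$\zeta^2\nabla z$ on each ball and sum the squares. This gives
\begin{equation}\label{uz}
\big\|\zeta^2|u||\nabla z|\big\|_2\le c_0\varepsilon\big(\|\nabla(\zeta^2\nabla z)\|_2+L^{-1}\|\nabla z\|_2\big)\le c_0\varepsilon X .
\end{equation}

Now test \eqref{mom} with $-\zeta^4\Delta u$ and \eqref{ind} with $-\zeta^4\Delta B$.
The sum is
\begin{align*}
\nu\|\zeta^2\Delta u\|_2^2+\eta\|\zeta^2\Delta B\|_2^2
&=\int\zeta^4\big((u\cdot\nabla)z\cdot\Delta z-H\cdot\Delta B\big)\,dx+\int\zeta^4\nabla p\cdot\Delta u\,dx\\
&\quad-\int\zeta^4\big((B\cdot\nabla)B\cdot\Delta u+(B\cdot\nabla)u\cdot\Delta B\big)\,dx\\
&=N_1+N_2+N_3 .
\end{align*}
By \eqref{hall} and \eqref{uz}, $|N_1|\le c_0\varepsilon X^2$. Since $\nabla p$ and
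$\Delta u$ are orthogonal in $L^2$, we may replace $\zeta^4$ in $N_2$ by the compactly
supported function $\zeta^4-1$. Integration by parts and $\nabla\cdot u=0$ then give
\[
N_2=\int\big(-\Delta p\;u\cdot\nabla\zeta^4-2u_i\,\partial_i\partial_k\zeta^4\,\partial_kp+\Delta\zeta^4\;u\cdot\nabla p\big)\,dx .
\]
Hence, by \eqref{press}, \eqref{T} and \eqref{uz},
\[
|N_2|\le c_0\varepsilon L^{-1}X+c_0L^{-2}\|u\|_{L^3(T)}\|\nabla p\|_{3/2}\le c_0\varepsilon X^2+c\delta X .
\]
In $N_3$ we move all derivatives away from $u$:
\[
N_3=-\int u\cdot\Big[\Delta\big(\zeta^4(B\cdot\nabla)B\big)-(B\cdot\nabla)\big(\zeta^4\Delta B\big)\Big]dx .
\]
The third derivatives of $B$ cancel in the bracket, which is therefore bounded by
\[
c_0\zeta^4|\nabla B||\nabla^2B|
+c_0\zeta^2\Big(L^{-1}|\nabla B|^2+L^{-1}|B||\nabla^2B|+L^{-2}|B||\nabla B|\Big)\mathbf 1_T .
\]
To justify this integration by parts, insert the factor $\theta(|x|/M)$. The additional
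terms have the form of the last three terms above, with $M$ in place of $L$ and
$\{M\le|x|\le2M\}$ in place of $T$. As $|u||B|\in L^3$, they contribute $O(M^{-1/2})$.
Using \eqref{T} and \eqref{uz} once more, we find
\[
|N_3|\le c_0\varepsilon X^2+c_0L^{-1}\|u\|_{L^3(T)}\|B\|_6\,X\le c_0\varepsilon X^2+c\delta X .
\]
In view of \eqref{lap} and $L^{-1}\le\min(\delta,X)$, we have shown
$X^2\le c_0\varepsilon X^2+c\delta X$. We fix $\varepsilon$ with
$c_0\varepsilon\le\frac12$ and obtain \eqref{X}.

\medskip
\emph{Step 3: Bounds on $\Omega$.} From \eqref{X}, \eqref{uz} and Sobolev's inequality
for $\zeta^2\nabla z$,
\begin{equation}\label{b1}
\|\nabla^2z\|_{L^2(\Omega)}+\big\||u||\nabla z|\big\|_{L^2(\Omega)}+\|\nabla z\|_{L^6(\Omega)}\le c\delta .
\end{equation}
Interpolation with $L^2$ gives $\|J\|_{L^3(\Omega)}\le c\delta^{1/2}$. The velocity
gradient satisfies a better bound, since
\[
\int\zeta^4|\nabla u|^3\,dx=-\int u\cdot\partial_k\big(\zeta^4|\nabla u|\,\partial_ku\big)\,dx
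\le c\,\big\|\zeta^2|u||\nabla u|\big\|_2\,X\le c\delta^2 .
\]
From now on $v,b,Q,\phi,S,K$ are as in \eqref{exact}. Then
$\nabla Q=u\times\omega+J\times B+\nu\Delta u$ and $B\in L^6$, so that
\begin{equation}\label{b2}
\|\nabla u\|_{L^3(\Omega)}\le c\delta^{2/3},\qquad\|\nabla Q\|_{L^2(\Omega)}\le c\delta^{1/2}.
\end{equation}
We also have the pointwise bounds $|K|\le c|J|$ and $|\nabla\phi|\le|u||B|+c|J|$.

We check the hypotheses of Lemma~\ref{lem}. By Step 2, $\nabla z\in L^2\cap L^6$, and so
$\nabla p\in L^6$ and $A\in L^6$. Thus $p$ and $\phi$ are uniformly continuous. Since
$p\in L^3$, we get $Q\to0$ at infinity. From $u\in L^r$ and $B\in L^6$ it follows that
$A\in L^{114/55}$, where $2<\frac{114}{55}<3$. By Sobolev's inequality we can therefore
normalize $\phi$ so that it lies in a Lebesgue space with finite exponent, and then
$\phi\to0$ at infinity. So \eqref{main} holds with the function $\chi$ of Step 1, and
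its left-hand side is $D$. We choose
\[
s=L^{-1.31},\qquad t=L^{-0.585}.
\]

\medskip
\emph{Step 4: Estimates of $I,\dots,VI$.} Since $0\in Z$,
\[
|I|\le c\int_{|x|\ge2L}|\nabla z|^2\,dx=o(1)\qquad\text{as }L\to+\infty .
\]
For $II$ we use $|g|\le2s^{17/38}|Q|^{21/38}$ and
$\frac{21}{38}\cdot\frac13+\frac1r+\frac12=1$. This gives
\[
|II|\le c\,\frac{s^{17/38}}t\,\|Q\|_3^{21/38}\|u\|_r\|J\|_2\le cL^{-0.001}.
\]
In $III$ the Lorentz force drops out, because
$J\cdot\nabla Q=J\cdot(u\times\omega)+\nu J\cdot\Delta u$. The factor $g''$ is supported
in the compact set $\Sigma=\{|Q|\ge s\}$, and $|\Sigma|\le cs^{-3}$. Integrating the
viscous term by parts, we get
\begin{align*}
|III|&=\bigg|\int\chi g''f\,J\cdot(u\times\omega)\,dx-\nu\int\nabla u:\nabla(\chi g''fJ)\,dx\bigg|\\
&\le c\int_{\Omega\cap\Sigma}|\nabla u|\Big[\frac ts\big(|u||J|+|\nabla J|+L^{-1}|J|\big)
+\frac t{s^2}|J||\nabla Q|+\frac1s|J||\nabla\phi|\Big]dx .
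\end{align*}
By \eqref{b1} and \eqref{b2}, with all norms taken over $\Omega\cap\Sigma$,
\begin{align*}
\big\||u||J|+|\nabla J|+L^{-1}|J|\big\|_{3/2}&\le c\delta|\Sigma|^{1/6}\le c\delta s^{-1/2},\\
\big\||J||\nabla Q|\big\|_{3/2}&\le\|J\|_6\|\nabla Q\|_2\le c\delta^{3/2},\\
\big\||J||\nabla\phi|\big\|_{3/2}&\le\big\||u||J|\big\|_2\|B\|_6+c\|J\|_2\|J\|_6\le c\delta .
\end{align*}
Combining these with the $L^3$ bound for $\nabla u$ in \eqref{b2}, we obtain
\[
|III|\le c\Big(\frac{t\,\delta^{5/3}}{s^{3/2}}+\frac{t\,\delta^{13/6}}{s^2}+\frac{\delta^{5/3}}s\Big)
\le c\big(L^{-0.19}+L^{-0.01}+L^{-0.26}\big).
\]
Next, by \eqref{b1}, \eqref{b2} and $u\in L^4$,
\begin{align*}
|IV|&\le\frac cs\,\big\||u||\nabla u|\big\|_{L^2(\Omega)}\|\nabla Q\|_{L^2(\Omega)}\le c\,\frac{\delta^{3/2}}s\le cL^{-0.1},\\
|V|&\le\frac ct\Big(\|\nabla u\|_{L^3(\Omega)}\|u\|_4^2\|B\|_6+\big\||u||\nabla u|\big\|_{L^2(\Omega)}\|J\|_2\Big)
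\le c\,\frac{\delta^{2/3}}t\le cL^{-0.04}.
\end{align*}
Finally, $|Y|\le c(s|u|+t|J|+|u||\nabla u|)$, and $\nabla\chi$ is supported in
$T\cap\Omega$. By \eqref{T}, \eqref{b1} and $\delta\le t$,
\[
|VI|\le cL^{-1}\Big(s|T|^{1-\frac1r}+(t+\delta)|T|^{\frac12}\Big)\le c\big(sL^{7/6}+tL^{7/12}\big)\le cL^{-0.001}.
\]
Letting $L\to+\infty$ in \eqref{main}, we conclude that $D=0$ in the case (B) as well.
This proves Theorem~\ref{thm1} and Theorem~\ref{thm2}. \qed

\end{document}
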